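\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\def\B{{\mathbb{B}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\E{{\mathcal{E}}}
\def\Db{{\overline D}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Complete embeddings in balls of small dimension]{Complete holomorphic embeddings of strictly pseudoconvex domains in balls of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a strictly pseudoconvex domain $D$ in a Stein manifold of dimension $n\geq 2$, we construct a complete proper holomorphic embedding of $D$ into the unit ball of $\C^{[3n/2]+2}$. This dimension exceeds the optimal one by at most $1$. Even without completeness, the previous bound was $2n+1$. We also show that $D$ admits a complete bounded holomorphic immersion into $\C^{[(3n+1)/2]}$, which is optimal for every even $n$. In particular, the ball of $\C^2$ can be immersed in $\C^3$ as a complete bounded complex hypersurface.
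\end{abstract}

\maketitle

\section{Introduction}

We write $\B_N$ for the open unit ball of $\C^N$ and $[t]$ for the integer part of $t$. By a \emph{strictly pseudoconvex domain} we mean a connected, relatively compact open subset $D$ of a Stein manifold whose boundary $bD$ is $\mathcal C^2$ and strictly pseudoconvex. A continuous path $\gamma:[0,1)\to D$ is \emph{divergent} if it eventually leaves each compact subset of $D$. A holomorphic map $f:D\to\C^N$ is \emph{complete} if $f\circ\gamma$ has infinite length for every divergent path $\gamma$. For an immersion, this says that the induced Riemannian metric is complete.

In 1977, Yang asked whether a complete complex submanifold of $\C^N$ can be bounded \cite{Yang}. Jones gave the first examples, which were discs \cite{Jones}. In 2015, Globevnik obtained complete closed hypersurfaces of $\B_N$ as level sets of a function which is unbounded on all divergent paths of finite length \cite{Glob}. His tool was a \emph{labyrinth}, later simplified in \cite{AGL}. Charpentier and Kosi\'nski then showed that such wild behaviour is the rule: on a pseudoconvex domain, a generic holomorphic function has maximal cluster set along all these paths \cite{CK}. Complete bounded submanifolds are therefore abundant. In dimension greater than one, however, these methods do not tell which complex manifold has been produced.

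This leads to Yang's problem \emph{with prescribed complex structure}. Alarc\'on and Forstneri\v c mapped every bordered Riemann surface into $\B_2$ by a complete proper immersion \cite{AF}. They deduced that a strictly pseudoconvex domain of dimension $n$ has a complete bounded immersion into $\C^{4n}$ and a complete bounded embedding into $\C^{6n+3}$. They, and Globevnik, asked for complete proper embeddings $\B_n\to\B_N$, and how small $N$ can be (\cite[Question 3]{AF}, \cite[Question 13.2]{Glob}). Drinovec Drnov\v sek constructed such embeddings, for all strictly pseudoconvex domains of $\C^n$, when $N$ is sufficiently large \cite{DD}. The survey \cite{Asurvey} describes the state of the problem.

Even if completeness is dropped, the least dimension of a ball in which every such domain embeds properly is not known. Embeddings exist for large $N$ by Forstneri\v c \cite{F86} and L\o w \cite{Low}, and for $N\geq 2n+1$ by Dor \cite{Dor95} and Drinovec Drnov\v sek and Forstneri\v c \cite{DDF}. The latter is the range in which double points can be removed by general position. For the target $\C^N$, by contrast, Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch} reached the optimal value $N=[3n/2]+1$. Our first aim is to prove a bounded and complete counterpart of their theorem, at the cost of one dimension.

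\begin{thmA}
Every strictly pseudoconvex domain of dimension $n\geq 2$ admits
\begin{enumerate}[(i)]
\item a complete proper holomorphic embedding into $\B_{[3n/2]+2}$;
\item a complete proper holomorphic immersion into $\B_{[(3n+1)/2]+1}$;
\item a complete proper holomorphic map into $\B_{n+1}$.
\end{enumerate}
\end{thmA}

For each $n$, Forster's examples \cite{Forster} yield a domain with no proper holomorphic embedding into $\B_{[3n/2]}$. The optimal dimension in (i) is thus $[3n/2]+1$ or $[3n/2]+2$. To our knowledge, (i) is new for $n\geq 3$ even without the word ``complete''. Proper maps in codimension one go back to Dor \cite{Dor90} and Hakim \cite{Hakim}, and what is new in (iii) is completeness.

Our second aim is to save one more dimension when, as in Yang's original question, the map need only be bounded.

\begin{thmB}
Every strictly pseudoconvex domain of dimension $n\geq 2$ admits a complete bounded holomorphic immersion into $\C^{[(3n+1)/2]}$, and an injective one into $\C^{[3n/2]+1}$.
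\end{thmB}

For even $n$ the first dimension is optimal, since some domains have no holomorphic immersion at all into $\C^{3n/2-1}$. For $n=2$, every strictly pseudoconvex domain, and in particular $\B_2$, becomes a complete bounded immersed hypersurface of $\C^3$.

We now comment on the proofs. The usual way to make a bounded map proper or complete is to add, many times over, sums of peak functions in directions orthogonal to the position vector \cite{F86,Low,DD}. The resulting gain of length is an idea of Nadirashvili \cite{Nad}. When $N\leq 2n$, these additions create double points which survive small perturbations. The method of \cite{EG,Sch} does remove double points, but it adds functions whose size cannot be controlled.

To reconcile the two, we deform the map \emph{inside an auxiliary submanifold $S\subset\C^N$ of the same dimension as $D$}. The deformed map wraps $D$ many times over $S$, and its self-intersections are so degenerate that they are no longer stable. Its sheets can be separated by a section of the normal bundle of $S$, found as in \cite{EG,Sch}. The size of this section does not matter, because all its non-zero multiples separate the sheets as well.

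A deformation inside $S$ has only $n$ directions at its disposal. We therefore need $n$ bounded functions which jointly oscillate by a fixed amount along every path to $bD$. We obtain them from the Lov\'asz local lemma. In Theorem A, one additional coordinate then provides properness. In Theorem B, the manifold $S$ is chosen to avoid a labyrinth.

Section \ref{background} collects the results on which we rely. Section \ref{proofs} contains the two constructions just described, followed by the proofs of the theorems and by the lower bounds.

\section{Background}\label{background}

From now on $D$ is a strictly pseudoconvex domain of dimension $n\geq 2$. A map is holomorphic on $\Db$ if it is holomorphic near $\Db$. Auxiliary Stein manifolds have pure dimension but may be disconnected. For the standard theory of Stein manifolds (Cartan's theorems, the Oka--Weil theorem, the Oka--Grauert principle, tubular neighbourhoods) we refer to \cite{Fbook}.

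By Forn\ae ss' embedding theorem \cite{Fornaess}, we may and shall assume that
\[
D=X\cap\Omega,
\]
where $\Omega\subset\C^m$ is a bounded strongly convex domain with $\mathcal C^2$ boundary containing $0$, and $X$ is a closed complex submanifold of $\C^m$ transverse to $b\Omega$. In particular $\Db$ is polynomially convex. Our inductions start from the following theorem.

\begin{thm}[\cite{EG,Sch}]\label{EGS}
A Stein manifold of dimension $n\geq2$ has a proper holomorphic immersion into $\C^N$ if $2N\geq 3n$, and a proper holomorphic embedding if $2N\geq 3n+1$.
\end{thm}

We also need the form of Gromov's Oka principle which underlies it. Concerning Oka manifolds, we only use that this class is stable under products, and contains the complex homogeneous manifolds and the complements in $\C^k$ of algebraic sets of codimension at least $2$ \cite[Chapter 5]{Fbook}.

\begin{thm}[{\cite[Theorem 1.4 and Section 7]{F10}}]\label{Oka}
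Let $S$ be a Stein manifold and $Z\subset S\times\C^\nu$ an open set. Let $S=S_0\supset\dots\supset S_l=\emptyset$ be closed subvarieties such that each $S_k\setminus S_{k+1}$ is smooth of pure dimension. Assume that over each \emph{stratum} $M$, that is, each connected component of some $S_k\setminus S_{k+1}$, the projection $Z\to S$ is a holomorphic fibre bundle whose fibre is a non-empty connected Oka manifold with $\pi_i=0$ for $i<\dim_\C M$. Then $Z$ contains the graph of a holomorphic map $S\to\C^\nu$.
\end{thm}

The labyrinths that we use are those of \cite[Lemma 2.4]{AGL}, in the form given in \cite[Section 2.2]{Afol}.

\begin{thm}\label{lab}
Let $b\geq2$ and $r,M>0$. There is a compact set $\Gamma\subset\{z\in\C^b:\,r<|z|<r+1\}$, with finitely many components of arbitrarily small diameter, such that $r\overline\B_b\cup\Gamma$ is polynomially convex and every path which crosses this shell and avoids $\Gamma$ has length greater than $M$.
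\end{thm}

Next comes the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}.

\begin{lemma}\label{LLL}
Consider finitely many events of probability at most $p$, each of which is mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

Finally, let $W$ be a Stein manifold and $\iota:W\to\C^N$ a holomorphic immersion. We identify $T_pW$ with its image in $\C^N$, and we choose linear projections $\Pi_p:\C^N\to T_pW$ depending holomorphically on $p$. Embedding $W$ in a Euclidean space and using a holomorphic retraction onto $W$, we get a holomorphic map
\[
(p,v)\mapsto p\dotplus v\in W,
\]
defined near $W\times\{0\}$ in $W\times\C^N$, such that $p\dotplus0=p$ and whose derivative in $v$ at $0$ is $\Pi_p$. For each compact set $V\subset W$ there is $\eps_V>0$ such that $p\dotplus v$ is defined for $p\in V$, $|v|\leq\eps_V$, and
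\begin{equation}\label{bilip}
\tfrac12|v-v'|\leq|\iota(p\dotplus v)-\iota(p\dotplus v')|\leq2|v-v'|
\end{equation}
whenever $p\in V$ and $v,v'\in T_pW$ have norm at most $\eps_V$.

\section{Proofs of Theorems A and B and sharpness of the dimensions}\label{proofs}

\subsection{Bounded maps oscillating along every path}

We first introduce a measure of the distance to the boundary which is stable under approximation, even for maps that are not immersions. Fix $x_0\in D$. For $f:\Db\to\C^N$ holomorphic and $\kappa>0$, let $L_\kappa(f)$ be the infimum of the lengths of the paths $\alpha:[0,1]\to\C^N$ such that $|\alpha-f\circ\gamma|<\kappa$ for some path $\gamma:[0,1]\to\Db$ from $x_0$ to $bD$. We set
\[
L(f)=\sup_{\kappa>0}L_\kappa(f)\in[0,\infty).
\]

\begin{lemma}\label{length}
Let $M<L(f)$. There are a compact set $K\subset D$ and $\kappa>0$ such that the following holds for every holomorphic $f':D\to\C^N$ with $|f'-f|<\kappa$ on $K$.
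\begin{enumerate}[(a)]
\item For every divergent path $\gamma$ starting at $x_0$, the length of $f'\circ\gamma$ exceeds $M$.
\item If $f'$ is holomorphic on $\Db$ and maps every path in $\Db$ from $K$ to $bD$ onto a set of diameter at least $a\geq0$, then $L(f')\geq M+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa$ with $L_{3\kappa}(f)>M$. Choose $K$, containing $x_0$ in its interior, so large that each point of $bK$ is joined to $bD$ by a path in $\Db$ on which $f$ oscillates by less than $\kappa$. Let $\gamma$ start at $x_0$ and first meet $bK$ at time $t_0$, and let $|\alpha-f'\circ\gamma|<\kappa'\leq\kappa$. We continue $\gamma|_{[0,t_0]}$ by one of the above paths, and $\alpha|_{[0,t_0]}$ by a constant. The definition of $L_{3\kappa}(f)$ then shows that $\alpha|_{[0,t_0]}$ has length greater than $M$. This gives (a). In (b), the rest of $\alpha$ has length at least $a-2\kappa'$, and we let $\kappa'\to0$.
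\end{proof}

The next proposition is the analytic core of the paper. It is in the spirit of Donaldson's quantitative transversality \cite{Don}, applied to Stein domains in \cite{GP}. Here the local lemma replaces his colouring argument.

\begin{prop}\label{osc}
There is $c>0$, depending only on $D$, with the following property. For every continuous complex subbundle $\E$ of rank $n$ of $\Db\times\C^N$, there are holomorphic maps $g_\delta:\Db\to\C^N$ with $|g_\delta|\leq1$, defined for small $\delta>0$, such that:
\begin{enumerate}[(i)]
\item as $\delta\to0$, $g_\delta\to0$ locally uniformly in $D$, and $\operatorname{dist}(g_\delta(x),\E_x)\to0$ uniformly on $\Db$;
\item $|g_\delta|\geq c$ on $bD$;
\item given a compact set $K\subset D$, for small $\delta$ every path in $\Db$ from $K$ to $bD$ contains points $y,y'$ with $|y-y'|\leq\delta^{1/3}$ and $|g_\delta(y)-g_\delta(y')|\geq c$;
\item for every continuous function $w$ on $\Db$, the uniform distance from $wg_\delta$ to the holomorphic maps on $\Db$ tends to $0$ with $\delta$.
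\end{enumerate}
\end{prop}

\begin{proof}
In this proof $a,a',\Lambda,C_0$ and $C$ are positive constants depending only on $X$ and $\Omega$. The value of $C$ may change from line to line.

\smallskip\noindent\emph{Step 1: cells.} Let $\sigma+1$ be the square of the Minkowski functional of $\Omega$. Then $\sigma$ is uniformly convex on $\C^m$, with Lipschitz gradient. Set
\[
\Phi_x(z)=2\sum_k\frac{\partial\sigma}{\partial z_k}(x)(x_k-z_k),\qquad d(x,z)=|\Phi_x(z)|+|x-z|^2.
\]
The Lipschitz bound gives $d(x,z)\leq Cd(z,x)$ and $d(x,z)\leq C(d(x,y)+d(y,z))$. For $x\in bD$ and $z\in\C^m$ we have
\begin{equation}\label{convex}
a|z-x|^2\leq\sigma(z)+\Re\Phi_x(z)\leq C|z-x|^2.
\end{equation}

For $x\in bD$, let $\ell_x:\C^m\to\C^{n-1}$ be the orthogonal projection onto the complex tangent space of $bD$ at $x$, written in an orthonormal basis. By transversality and compactness, $z\mapsto(\Phi_x(z),\ell_x(z-x))$ is a uniformly bi-Lipschitz chart on a neighbourhood of $x$ in $X$ of fixed size. There $d(x,z)$ is comparable with $|\Phi_x(z)|+|\ell_x(z-x)|^2$. Put
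\[
u_x(z)=\big(\delta^{-1}\Phi_x(z),\,\delta^{-1/2}\ell_x(z-x)\big)\in\C^n,
\]
so that $|u_x(z)|\leq C(1+d(x,z)/\delta)$ on $\C^m$. Let $Q_x(r)$ be the part of the chart where $|u_x|<r$. For small $\delta$, the map $u_x:Q_x(3)\to3\B_n$ is biholomorphic, and
\[
\{z\in X:\,d(x,z)<a'\delta\}\subset Q_x(1),\qquad Q_x(3)\subset\{d(x,\cdot)\leq C\delta\}\subset\{\sigma<\Lambda\delta\}.
\]
In the coordinates $u=u_x$ on $Q_x(3)$, the function $\sigma/\delta+\Re u_1$ has bounded gradient, and its derivatives in the first variable are $O(\sqrt\delta)$. Hence $u_x(bD\cap Q_x(1))$ lies in a $C$-Lipschitz graph over $\R^{2n-1}$.

Take a maximal family of points $x_j\in bD$, $j\geq 1$, with $\max\{d(x_i,x_j),d(x_j,x_i)\}\geq a'\delta$ for $i\neq j$. We write $Q_j$ for $Q_{x_j}$. The sets $Q_j(1)$ cover $bD$. The volume of $\{z\in\C^m:\,d(x_j,z)<t\}$ is at most $Ct^{m+1}$, and at least $t^{m+1}/C$ if $t\leq1$. By packing,
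\begin{equation}\label{count}
\#\{j:\,d(x_j,z)\leq T\delta\}\leq CT^{m+1}\qquad(z\in\C^m,\ T\geq1).
\end{equation}

\smallskip\noindent\emph{Step 2: a random map.} Let $P_j:\C^n\to\E_{x_j}$ be polynomial maps of degree at most $2n$ whose coefficients are all independent, those of $P_j$ being uniformly distributed in the unit ball of $\E_{x_j}$. Define
\[
\varphi_j=(2\Lambda+\Phi_{x_j}/\delta)^{-(2n+2m+4)},\qquad g_j=\varphi_j\cdot(P_j\circ u_{x_j}),\qquad g=\sum_jg_j.
\]
By \eqref{convex}, on $\{\sigma<\Lambda\delta\}$ the quantity $|2\Lambda+\Phi_{x_j}/\delta|$ is comparable with $1+d(x_j,\cdot)/\delta$. So $g_j$ is holomorphic there, and $|g_j|\leq C(1+d(x_j,\cdot)/\delta)^{-2m-4}$. Summing dyadically with \eqref{count}, we get on the same set
\begin{equation}\label{tail}
\sum_j|g_j(z)|\leq C_0,\qquad\sum_{d(x_j,z)>T\delta}|g_j(z)|\leq CT^{-m-3}\quad(T\geq1).
\end{equation}

Whatever the coefficients, $g_\delta=g/C_0$ satisfies (i) and (iv). Indeed, by \eqref{tail} the terms with $|x_j-z|>\delta^{1/4}$ contribute $o(1)$ to $g(z)$. On a compact subset of $D$ there are no other terms when $\delta$ is small. For the remaining terms, $\E_{x_j}$ is close to $\E_z$ and $w(x_j)$ is close to $w(z)$. In particular $\sum_jw(x_j)g_j-wg\to0$ uniformly on $\Db$.

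\smallskip\noindent\emph{Step 3: choice of the coefficients.} Let $T$ be large and put
\[
\eta=T^{-m-2},\qquad h_j=\sum_{d(x_i,x_j)\leq T\delta}g_i.
\]
By \eqref{tail}, on $Q_j(3)$ we have $|h_j|\leq C_0$ and $|g-h_j|\leq CT^{-m-3}\leq\eta$. By the Cauchy estimates, $h_j$ is $C$-Lipschitz in the coordinates $u=u_{x_j}$ for $|u|\leq2$. Let $B_j$ be the event that at least one of the following holds:
\begin{itemize}
\item[($\alpha$)] $|h_j(y)|\leq3\eta$ for some $y\in bD\cap Q_j(1)$;
\item[($\beta$)] there are $y_0,\dots,y_{2n}\in Q_j(3)$ such that $|u(y_l)|=1+\frac{l}{2n}$ and $|h_j(y_l)-h_j(y_0)|\leq3\eta$ for all $l$.
\end{itemize}
We claim that $B_j$ has probability at most $C\eta$.

Fix all $P_i$ with $i\neq j$, and fix points $y_l$ on the spheres appearing in ($\beta$). The points $u(y_l)$ are $\frac1{2n}$-separated and $|\varphi_j(y_l)|\geq1/C$. By Lagrange interpolation, the linear map
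\[
P_j\mapsto(g_j(y_0),\dots,g_j(y_{2n}))\in(\E_{x_j})^{2n+1}
\]
has a right inverse of norm at most $C$. So this random vector has density at most $C$, supported in a ball of radius $C$. As $\E_{x_j}$ has real dimension $2n$, the $2n$ inequalities $|h_j(y_l)-h_j(y_0)|\leq C\eta$ hold together with probability at most $C\eta^{4n^2}$. Now each of the $2n+1$ spheres has an $\eta$-net of at most $C\eta^{1-2n}$ points, and ($\beta$) implies these inequalities for some choice of net points. Hence ($\beta$) has probability at most
\[
C\eta^{4n^2-(2n-1)(2n+1)}=C\eta.
\]
In the same way, an $\eta$-net of $u(bD\cap Q_j(1))$ shows that ($\alpha$) has probability at most $C\eta^{2n}\eta^{1-2n}$. This proves the claim.

The event $B_j$ depends only on the $P_i$ with $d(x_i,x_j)\leq T\delta$. By \eqref{count}, it shares variables with at most $CT^{m+1}$ other events. Since $\eta T^{m+1}=1/T$, we can fix $T$, independently of $\delta$, $N$ and $\E$, so that Lemma \ref{LLL} applies. We choose coefficients for which no $B_j$ occurs, and we set $c=\eta/C_0$.

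The failure of ($\alpha$) gives (ii). A path from $K$ to $bD$ ends in some $Q_j(1)$. As $Q_j(3)$ has diameter $O(\sqrt\delta)$, the path starts outside $Q_j(3)$ when $\delta$ is small, so it meets all the spheres in ($\beta$). The failure of ($\beta$) then gives (iii).
\end{proof}

\subsection{Separating the sheets of an equidimensional map}

Let $S$ be a complex manifold of dimension $n$. We call a map $G:\Db\to S$ \emph{tangential} if $G^*TS$ and $TX|_{\Db}$ are isomorphic as topological complex vector bundles. Holomorphic immersions are tangential, and so are all maps homotopic to them.

\begin{prop}\label{sep}
Let $S$ be a Stein manifold of dimension $n$ and $\iota:S\to\C^N$ a holomorphic immersion, where $2N\geq3n$. Let $G:\Db\to S$ be holomorphic and tangential, let $S'\Subset S$ be a Stein open set containing $G(\Db)$, and let $\eps>0$. Then there are a Stein manifold $Y'$ of dimension $n$, a proper holomorphic map $\pi:Y'\to S'$, a holomorphic embedding $G':\Db\to Y'$ and a holomorphic immersion $\iota':Y'\to\C^N$ such that
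\[
|\iota'-\iota\circ\pi|<\eps\ \text{ on }Y',\qquad|\iota'\circ G'-\iota\circ G|<\eps\ \text{ on }\Db.
\]
If $2N\geq3n+1$ and $\iota$ is injective, then $\iota'$ can be chosen injective.
\end{prop}

\begin{proof}
\emph{Step 1: completing $G$ to a branched covering.} Consider the graph $\{(G(x),x)\}\subset S\times\C^m$ of $G$ over a small Stein neighbourhood $U$ of $\Db$ in $X$. Its normal bundle is isomorphic to $G^*TS\oplus(\C^m/TX)$. Since $G$ is tangential, this bundle is topologically trivial, hence holomorphically trivial. So there is a biholomorphism $(\varrho,H)$ from a neighbourhood of the graph onto a neighbourhood of $U\times\{0\}$ in $U\times\C^m$ which sends $(G(x),x)$ to $(x,0)$.

The graph over $\Db$ is holomorphically convex in $S\times\C^m$. Indeed, if $(p,z)$ lies in its hull, then $z\in\Db$. For $\psi\in\mathcal O(S)$, the function $\psi\circ G$ is a uniform limit of polynomials on $\Db$, so $\psi(p)=\psi(G(z))$. Hence $p=G(z)$.

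By the Oka--Weil theorem we can approximate $H$, on a fixed neighbourhood of this compact set, by a holomorphic map $H_1:S\times\C^m\to\C^m$ which is polynomial in $z$. Take $d\geq2$ larger than its degree, and set
\[
H'(p,z)=H_1(p,z)+t(z_1^d,\dots,z_m^d)+Az+b,\qquad Y=\{H'=0\},
\]
where $t\neq0$, $A\in\C^{m\times m}$ and $b\in\C^m$ are small. Because of the leading terms, the projection $\pi:Y\to S$ is proper, hence finite. If $H'$ is close enough to $H$, then $G'(x)=(\varrho,H')^{-1}(x,0)$ defines an embedding $\Db\to Y$, with $\pi\circ G'$ as close to $G$ as we wish.

The map $(p,z,A,b)\mapsto(H',\partial_zH')$ is a submersion, and the matrices of corank $i$ form a manifold of codimension $i^2$. For $y\in Y$, the kernel $K_y$ of $d\pi_y$ is the kernel of $\partial_zH'(y)$. By Sard's theorem we can thus choose $(A,b)$ so that $Y$ is smooth of dimension $n$ and
\begin{equation}\label{corank}
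\dim\{y\in Y:\,\dim K_y=i\}\leq n-i^2\qquad(i\geq1).
\end{equation}

\smallskip\noindent\emph{Step 2: a separating section.} This step adapts the argument of \cite{EG,Sch} to a vector bundle. Let $E\subset S\times\C^N$ be a holomorphic subbundle complementary to $TS$. Its rank $q=N-n$ satisfies $2q\geq n$, and $2q\geq n+1$ in the injective case. Take a Stein open set $S''$ with $S'\Subset S''\Subset S$. The sheaf $\pi_*\pi^*E$ is coherent, so finitely many sections $s_1,\dots,s_\nu$ of $\pi^*E$ generate it over $S''$.

For $a\in\C^\nu$ put $s_a=\sum a_ks_k$. For $p\in S''$, consider the linear map
\[
\mathrm{ev}_p:\C^\nu\to\bigoplus_{y\in\pi^{-1}(p)}\big(E_p\oplus\operatorname{Hom}(K_y,E_p)\big),\qquad a\mapsto\big(s_a(y),\,ds_a|_{K_y}\big)_y.
\]
It is surjective. Indeed, any element of the target is realized by germs of sections at the points of $\pi^{-1}(p)$. These germs can be written simultaneously as $\sum(\psi_k\circ\pi)s_k$, with $\psi_k$ holomorphic near $p$. Since $d(\psi_k\circ\pi)$ vanishes on $K_y$, the vector $a=(\psi_k(p))$ is a preimage.

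Let $Z$ be the set of $(p,a)\in S''\times\C^\nu$ such that $ds_a|_{K_y}$ is injective for all $y\in\pi^{-1}(p)$. In the injective case we also require $s_a$ to be injective on $\pi^{-1}(p)$. These conditions say that $(\pi,s_a):Y\to E$ is an immersion (respectively, an injective immersion) near the finite set $\pi^{-1}(p)$. As $\pi$ is proper, $Z$ is open.

Stratify $S''$ so that, over each stratum $M$, the map $\pi^{-1}(M)\to M$ is an unramified covering on which $\dim K_y$ is locally constant. Then $\mathrm{ev}$ is a surjection of holomorphic vector bundles over $M$, so $Z$ is a holomorphic fibre bundle over $M$. Its fibre is the product of a vector space and of factors of the following two kinds.
\begin{itemize}
\item Each sheet with $\dim K_y=i\geq1$ contributes the manifold of injective linear maps $\C^i\to\C^q$. By \eqref{corank},
\[
0\leq\dim M\leq n-i^2\leq2(q-i)+1.
\]
In particular $i\leq q$. This manifold is homogeneous and $2(q-i)$-connected.
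\item In the injective case there is also the manifold of $k$-tuples of distinct points of $\C^q$, where $k$ is the number of sheets. It is the complement of finitely many linear subspaces of codimension $q\geq2$. So it is Oka and $(2q-2)$-connected, while $\dim M\leq n\leq2q-1$.
\end{itemize}
By Theorem \ref{Oka}, $Z$ contains the graph of a holomorphic map $a:S''\to\C^\nu$. Put $s(y)=s_{a(\pi(y))}(y)$. Over any point $p$, the sections $s$ and $s_{a(p)}$ have the same values and the same derivatives along $K_y$. Hence $(\pi,s):\pi^{-1}(S'')\to E$ is an immersion, and it is injective in the injective case.

\smallskip\noindent\emph{Step 3: scaling.} The map $E\ni(p,v)\mapsto\iota(p)+v$ is locally biholomorphic near the zero section over $\overline{S'}$. If $\iota$ is injective, this map is also injective near that compact set. Since $s$ is bounded on $Y'=\pi^{-1}(S')$, the map $\iota'=\iota\circ\pi+\tau s$ has the required properties for small $\tau>0$.
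\end{proof}

\subsection{Complete proper maps into balls}

We prove Theorem A in the following form.

\begin{thm}\label{Arestated}
Assume that $N=n$, or that $2N\geq3n$. Then there is a complete proper holomorphic map $f:D\to\B_{N+1}$. It can be chosen to be an immersion if $2N\geq3n$, and an embedding if $2N\geq3n+1$.
\end{thm}

A \emph{carrier} is a Stein manifold $S$ of dimension $n$, together with a holomorphic immersion $\iota:S\to\C^N$ such that $\{|\iota|\leq1\}$ is compact. The function
\[
\phi=-\log(1-|\iota|^2)\geq0
\]
exhausts $S^\circ=\{|\iota|<1\}$, and its Levi form is at least $|v|^2$ on each tangent vector $v$. A \emph{pair} on $S$ is a holomorphic map $(G,\lambda):\Db\to S^\circ\times\C$ such that
\[
\Delta:=\Re\lambda-\phi(G)>0\quad\text{on }\Db.
\]
Its \emph{associated map} $f=(\iota\circ G,e^{-\lambda/2})$ satisfies
\begin{equation}\label{deficit}
0<1-|f|^2=e^{-\phi(G)}(1-e^{-\Delta})\leq\Delta e^{-\phi(G)}.
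\end{equation}
Note that $\phi(G)$ and $\Delta$ depend only on $\iota\circ G$ and $\lambda$.

The proof rests on two lemmas, neither of which changes the carrier. The first one gives completeness. Keeping the deformation uniformly small by pushing orthogonally to the accumulated displacement is a device from \cite{ADFL}.

\begin{lemma}\label{long}
Every pair is a uniform limit on $\Db$ of pairs on the same carrier whose associated maps $f$ have arbitrarily large $L(f)$.
\end{lemma}

\begin{proof}
Let $H=(G,\lambda)$, and immerse $W=S\times\C$ in $\C^{N+1}$ by $\hat\iota(p,\zeta)=(\iota(p),e^{-\zeta/2})$. The spaces $T_x=T_{H(x)}W$ have dimension $n+1$ and contain the last basis vector. Take $V=H(\Db)$, a small number $0<r<\eps_V/2$ and an integer $k\geq 1$, and put $\eps=r/\sqrt k$. Starting from $v_0=(0,\dots,0,r)$, we construct holomorphic maps $v_0,\dots,v_k$ on $\Db$ such that $v_i(x)\in T_x$ and
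\[
0<|v_i|^2\leq r^2+2i\eps^2,\qquad L(f_i)\geq ic\eps/4,\quad\text{where }f_i=\hat\iota(H\dotplus v_i).
\]

Given $v_i$, we apply Proposition \ref{osc} to $\E_x=T_x\cap v_i(x)^\perp$ and set $v_{i+1}=v_i+\eps\Pi_Hg_\delta$. By (i), as $\delta\to0$ we have $\Pi_Hg_\delta-g_\delta\to0$ and
\[
|v_{i+1}|^2=|v_i|^2+\eps^2|g_\delta|^2+o(1)
\]
uniformly on $\Db$. This gives the bounds on $|v_{i+1}|$. Moreover, $f_{i+1}\to f_i$ locally uniformly in $D$. For points $y,y'$ as in (iii), we have $|v_{i+1}(y)-v_{i+1}(y')|\geq c\eps-o(1)$, while the distance between $H(y)$ and $H(y')$ is $o(1)$. By \eqref{bilip} and uniform continuity,
\[
|f_{i+1}(y)-f_{i+1}(y')|\geq c\eps/2-o(1).
\]
Lemma \ref{length}(b) now gives $L(f_{i+1})\geq L(f_i)+c\eps/4$ for small $\delta$.

In the end $|v_k|\leq\sqrt3\,r$ and $L(f_k)\geq cr\sqrt k/4$. It suffices to take $r$ small, so that $H\dotplus v_k$ is a pair close to $H$, and then $k$ large.
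\end{proof}

The second lemma gives properness, and plays the role of the lifting lemmas of \cite{Dor95,DDF}. A \emph{barrier} is a smooth, positive, convex, non-decreasing function $\beta$ on $[0,\infty)$. A pair is \emph{below $\beta$} on a compact set $A\subset\Db$ if $\Delta<\beta(\phi(G))$ on $A$. This condition is stable under perturbations of $\iota\circ G$ and $\lambda$ which are small on $A$.

\begin{lemma}\label{lift}
Let $\beta^1\leq\beta^0$ be barriers which agree on some half-line $[R,\infty)$. Let $K\subset D$ and $bD\subset A\subset\Db$ be compact sets, and let $(G,\lambda)$ be a pair below $\beta^0$ on $A$. Then $(G,\lambda)$ can be approximated on $K$ by pairs $(G',\lambda')$ on the same carrier, with $G'$ homotopic to $G$, which are below $\beta^0$ on $A$ and below $\beta^1$ on $bD$.
\end{lemma}

\begin{proof}
Put $\beta^s=(1-s)\beta^0+s\beta^1$. It is enough to find $h>0$, with $1/h$ an integer, such that the conclusion holds for the barriers $\beta^{s+h}\leq\beta^s$, for all $s\in[0,1-h]$, all pairs and all sets $A$, $K$. Indeed, suppose that a pair is below $\beta^0$ on $A$ and below $\beta^s$ on $bD$. Then it is below $\beta^s$ on a compact neighbourhood $A'$ of $bD$ in $\Db$. We apply the special case with $A'$ and with a compact set $K'\supset K\cup(\Db\setminus A')$. The new pair is below $\beta^{s+h}$ on $bD$. It is below $\beta^0$ on $A'$ and, by approximation, on $A\cap K'$, hence on $A$. The lemma follows after $1/h$ such steps.

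\smallskip\noindent\emph{Choice of $h$.} For $a,s\in[0,1]$, the function $\psi_{a,s}=\phi+a\beta^s(\phi)$ has Levi form at least $|v|^2$ on $S^\circ$. For $p\in S^\circ$, expand $v\mapsto\psi_{a,s}(p\dotplus v)$ to second order at $0$, and write the non-constant pluriharmonic terms as $\Re Q_{a,s,p}(v)$. Here $Q_{a,s,p}$ is a holomorphic polynomial of degree at most $2$ which vanishes at $0$ and depends continuously on $(a,s,p)$. Let $V=\{\phi\leq R+2\}$. There are $C>0$ and $0<\eps\leq\eps_V$, with $C\eps^2\leq\beta^1(0)/2$, such that $p\dotplus v\in S^\circ$ and
\begin{equation}\label{taylor}
\begin{gathered}
\tfrac12|v|^2\leq\psi_{a,s}(p\dotplus v)-\psi_{a,s}(p)-\Re Q_{a,s,p}(v)\leq C|v|^2,\\
|\phi(p\dotplus v)-\phi(p)|\leq1
\end{gathered}
\end{equation}
for all $a,s\in[0,1]$, $p\in V$ and $v\in T_pS$ with $|v|\leq\eps$. We choose $h$ so that
\[
h\max(\beta^0-\beta^1)\leq c^2\eps^2/8.
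\]

\smallskip\noindent\emph{A continuous deformation.} Let $(G,\lambda)$ be below $\beta^s$ on $A$. Enlarging $A$ and $K$, we may assume that $A\cup K=\Db$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,R+1]$ and to $0$ on $[R+2,\infty)$. Apply Proposition \ref{osc} to $\E_x=T_{G(x)}S$, and let $\tilde g_\delta(x)$ be the orthogonal projection of $g_\delta(x)$ onto $\E_x$. For small $\delta$ we have $|\tilde g_\delta|\geq c/2$ on $bD$. Define continuous maps on $\Db$ by
\begin{gather*}
a=\min\Big\{1,\frac{\Delta}{\beta^s(\phi(G))}\Big\},\qquad v=\eps\sqrt a\,\chi(\phi(G))\,\tilde g_\delta,\\
\tilde G=G\dotplus v,\qquad\tilde\lambda=\lambda+Q_{a,s,G}(v),\qquad\tilde\Delta=\Re\tilde\lambda-\phi(\tilde G).
\end{gather*}
Note that $v=0$ wherever $G\notin V$. On $A$ we have $\Re\lambda=\psi_{a,s}(G)$, and $0<a_0\leq a\leq a_1<1$ for constants $a_0,a_1$ independent of $\delta$. So \eqref{taylor} gives, on $A$,
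\[
\tilde\Delta=a\beta^s(\phi(\tilde G))-\rho,\qquad\text{where }\ \tfrac12|v|^2\leq\rho\leq C\eps^2a.
\]
Consequently
\begin{equation}\label{onA}
\tfrac12a_0\beta^1(0)\leq\tilde\Delta\leq a_1\beta^s(\phi(\tilde G))\quad\text{on }A.
\end{equation}
Consider now a point of $bD$. If $\phi(\tilde G)\geq R$ there, then $\beta^s$ and $\beta^{s+h}$ agree at $\phi(\tilde G)$. Otherwise $\phi(G)\leq R+1$, so that $\rho\geq ac^2\eps^2/8\geq a\max(\beta^s-\beta^{s+h})$. In both cases,
\begin{equation}\label{onbD}
\tilde\Delta\leq a_1\beta^{s+h}(\phi(\tilde G))\quad\text{on }bD.
\end{equation}

\smallskip\noindent\emph{A holomorphic deformation.} Up to a uniform error $o(1)$, the map $v$ is $g_\delta$ times a fixed continuous function. Likewise $\tilde\lambda-\lambda$ is a finite sum of terms $wg_\delta^k$ and $wg_\delta^kg_\delta^l$, where the $g_\delta^k$ are the components of $g_\delta$ and each $w$ is continuous and independent of $\delta$. By Proposition \ref{osc}(iv), there are holomorphic maps $v'$, $\lambda'$ on $\Db$ such that $v'-v\to0$ and $\lambda'-\tilde\lambda\to0$ uniformly as $\delta\to0$.

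For small $\delta$, the map $G'=G\dotplus v'$ is well defined, and homotopic to $G$ through the maps $G\dotplus tv'$. It is uniformly close to $\tilde G$, whose image stays in a fixed compact subset of $S^\circ$. On $K$ we have $(G',\lambda')\to(G,\lambda)$. The margins in \eqref{onA} and \eqref{onbD} do not depend on $\delta$. Hence $(G',\lambda')$ is a pair with the required properties when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Arestated}]
If $N=n$, we use the carrier $\C^n$ throughout and start with $G_0=0$. If $2N\geq3n$, we start with the carrier $X$, mapped to $\C^N$ by Theorem \ref{EGS} and rescaled so that $\Db$ goes into $\B_N$, and $G_0$ is the inclusion. In this case every $G_k$ below will be an embedding into its carrier. If $2N\geq3n+1$, all the carriers will be injectively immersed. A large real constant $\lambda_0$ makes $(G_0,\lambda_0)$ a pair. It is below $\beta_0(t)=b(1+t^2)$ on $\Db$ for some $b\geq1$.

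We need barriers $\beta_0\geq\beta_1\geq\dots$ which agree with $\beta_0$ near infinity and tend to $0$ locally uniformly. For $k\geq1$ one can take
\[
\beta_k(t)=\mu\Big(\beta_0(t)-2b\int_t^\infty(u-t)\,\tau(u-k)\,du\Big).
\]
Here $\tau$ is smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function $\mu:\R\to(0,\infty)$ is smooth, convex and increasing, with $\mu(u)=u$ for $u\geq1$ and $\mu(-\infty)=0$. It follows that
\[
\omega_k:=\sup_{t\geq0}\beta_k(t)e^{-t}\longrightarrow0.
\]

We construct pairs $(G_k,\lambda_k)$, with associated maps $f_k$, and compact neighbourhoods $A_k$ of $bD$ in $\Db$, such that
\begin{equation}\label{induction}
L(f_k)>k-1,\qquad(G_k,\lambda_k)\text{ is below }\beta_i\text{ on }A_i\text{ for all }i\leq k.
\end{equation}
For $k=0$ we take $A_0=\Db$. Suppose that the $k$-th pair is given. Choose a compact set $K_k\subset D$ containing $\Db\setminus A_k$, a neighbourhood of $K_{k-1}$, and the compact set given by Lemma \ref{length} for $f_k$ and $M=k-1$. We arrange that the $K_k$ exhaust $D$ (with $K_{-1}=\emptyset$). Then choose $0<\eps_k<\eps_{k-1}/2$ (with $\eps_{-1}=1$) so small that Lemma \ref{length}(a) applies to every holomorphic map on $D$ which is $2\eps_k$-close to $f_k$ on $K_k$. If $f_k$ is an immersion, or an injective immersion, we also require all these maps to have the same property on $K_{k-1}$.

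We now make three changes, small enough that $|f_{k+1}-f_k|<\eps_k$ on $K_k$.

First we apply Lemma \ref{lift} to $\beta_{k+1}\leq\beta_k$, $A_k$ and $K_k$. The new pair is below $\beta_{k+1}$ on $bD$. For $i\leq k$ it remains below $\beta_i$ on $A_i$: on $A_k$ because $\beta_k\leq\beta_i$, and on $A_i\cap K_k$ by approximation.

Next, Lemma \ref{long} gives $L>k$ by a uniformly small change. This preserves the previous inequalities and the homotopy class of the map into the carrier. If $N=n$, we stop here.

If $2N\geq3n$, the map into the carrier is tangential. We apply Proposition \ref{sep} with $S'\supset\{|\iota|\leq1\}$ and a small $\eps<\min_{bS'}|\iota|-1$. Then $\{|\iota'|\leq1\}$ lies over the compact set $S'\cap\{|\iota|\leq1+\eps\}$, so $(Y',\iota')$ is a carrier. We let $G_{k+1}$ be the embedding $\Db\to Y'$, and we keep $\lambda$. The change of the associated map is uniformly small. So the inequalities persist, and so does $L>k$, by Lemma \ref{length}(b) with $a=0$.

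Taking for $A_{k+1}$ a small neighbourhood of $bD$ completes the induction.

The maps $f_k$ converge locally uniformly to a holomorphic map $f$, with $|f-f_k|<2\eps_k$ on $K_k$. By the choice of the $\eps_k$, $f$ has infinite length along every divergent path from $x_0$, hence is complete. For the same reason it is an immersion, or an injective immersion, in the stated cases. As $|f|\leq1$ and $f$ is not constant, $f(D)\subset\B_{N+1}$. By \eqref{deficit} and \eqref{induction}, $1-|f|^2\leq\omega_i$ on $A_i\cap D$ for every $i$. So $f$ is proper, and a proper injective immersion is an embedding.
\end{proof}

\subsection{Complete bounded immersions}

Without the coordinate $\lambda$, there is no room to push orthogonally to the accumulated displacement. We use a labyrinth instead to keep the map inside a compact set.

\begin{lemma}\label{bounded}
Let $2N\geq3n$, let $F:\Db\to\B_N$ be a holomorphic immersion, and let $M>0$. Then $F$ can be approximated, locally uniformly in $D$, by holomorphic immersions $F':\Db\to\B_N$ with $L(F')>M$. If $2N\geq3n+1$ and $F$ is injective, then $F'$ can be chosen injective.
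\end{lemma}

\begin{proof}
Over a small Stein neighbourhood of $\Db$ in $X$, let $E$ be a holomorphic subbundle of the trivial bundle with fibre $\C^N$, complementary to $dF(TX)$. Its zero section has a Stein neighbourhood $U$ on which $\Psi(x,v)=F(x)+v$ is locally biholomorphic, takes values in $\B_N$, and is injective if $F$ is. We identify $\Db$ with a subset of the zero section. Embed $U$ as a closed submanifold of some $\C^b$, and choose $r$ with $\Db\subset r\B_b$. On the compact set $U_0=U\cap(r+1)\overline\B_b$ we have $|d\Psi(\xi)|\geq a|\xi|$ for some $a>0$.

Put $M'=15M/c$, and let $\Gamma$ be given by Theorem \ref{lab} for $r$ and $M'/a$. We take its components so small that the pull-back $\tilde E\to U$ of $E$ is trivial near the trace of each of them on $U$. Consider the section of $\tilde E$ which equals $(x,v)\mapsto v$ near $U\cap r\overline\B_b$, and equals some holomorphic section without zeros near $U\cap\Gamma$. By the Oka--Weil theorem it can be approximated on these sets by a global section $s$. By Sard's theorem we may take $s$ transverse to the zero section.

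Then $S=\{s=0\}$ is a closed submanifold of $U$ of dimension $n$ which avoids $\Gamma$. By the implicit function theorem, there is an embedding $G_0:\Db\to S\cap r\B_b$ as close to the inclusion as we wish. Let $\iota=\Psi|_S$ and $V=S\cap U_0$. By the choice of $\Gamma$,
\begin{equation}\label{trap}
\text{every path in $S$ starting on $G_0(\Db)$, of $\iota$-length at most $M'$, stays in $V$.}
\end{equation}

Choose $k$ so large that $\eps=5M/(ck)$ is less than $\eps_V/2$. We define $G_1,\dots,G_k:\Db\to S$ by
\[
G_{i+1}=G_i\dotplus\eps\Pi_{G_i}g_\delta,
\]
where $g_\delta$ is given by Proposition \ref{osc} for $\E_x=T_{G_i(x)}S$, and $\delta$ is small. As long as $G_i(\Db)\subset V$, this is well defined, and by \eqref{bilip} each point moves along a path of $\iota$-length at most $3\eps$. Since $3k\eps=M'$, \eqref{trap} shows inductively that all the $G_i$ take values in $V$.

As in the proof of Lemma \ref{long}, Proposition \ref{osc}(iii), \eqref{bilip} and Lemma \ref{length}(b) give $L(\iota\circ G_{i+1})\geq L(\iota\circ G_i)+c\eps/4$. Hence $L(\iota\circ G_k)\geq5M/4$. The map $G_k$ is as close as we wish to $G_0$ on any given compact subset of $D$. It is homotopic to $G_0$, hence tangential. By Proposition \ref{sep}, $\iota\circ G_k$ is a uniform limit on $\Db$ of immersions, which are injective in the injective case. A close enough one takes values in $\B_N$ and satisfies $L>M$, by Lemma \ref{length}(b).
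\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem \ref{EGS} and a rescaling give an immersion $F_0:\Db\to\B_N$, injective if $2N\geq3n+1$. Repeated use of Lemma \ref{bounded} gives maps $F_k$ of the same kind with $L(F_k)>k-1$ and $|F_{k+1}-F_k|<\eps_k$ on $K_k$. Here the exhaustion $(K_k)$ and the numbers $\eps_k$ are chosen from Lemma \ref{length} as in the proof of Theorem \ref{Arestated}. The limit is a complete immersion bounded by $1$, and it is injective if $2N\geq3n+1$.
\end{proof}

\subsubsection*{Lower bounds}

We recall Forster's example \cite{Forster}. Let $k=[n/2]$, and let $P$ be the complement of the conic $z_0^2+z_1^2+z_2^2=0$ in $\mathbb{CP}^2$. Put $X=P^k$ if $n$ is even and $X=P^k\times\C$ if $n$ is odd. This Stein manifold contains $(\mathbb{RP}^2)^k$, and we let $D\subset X$ be a strictly pseudoconvex domain containing that compact set.

The restriction of $c_1(TP)$ to $\mathbb{RP}^2$ is non-zero modulo $2$. By the Whitney product formula, the normal bundle of any holomorphic immersion $D\to\C^N$ has $c_k\neq0$. Hence $N\geq n+k=[3n/2]$, which shows that the immersion dimension in Theorem B is optimal for even $n$.

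If $D$ were a closed submanifold of $\B_{n+k}$, then $c_k$ would be the Euler class of its normal bundle. It would thus be the restriction of a cohomology class of the ball, and would vanish. So the dimension in Theorem A(i) cannot be lowered by more than $1$.

Finally, the dimension in Theorem A(iii) is optimal for every $D$. A proper holomorphic map $D\to\B_n$ is a branched covering, so a radius lifts to a divergent path whose image has finite length.

\subsubsection*{A concluding remark}

We do not know whether $[3n/2]+1$ suffices in Theorem A(i). Our results also leave open Globevnik's question of whether $\B_n$ has a complete proper \emph{embedding} into $\B_{n+1}$, since the map in Theorem A(iii) may have double points and critical points. The restriction on the codimension enters the construction only through Proposition \ref{sep} and the initial map. In that proposition it comes from the topology of the branched covering $Y\to S$, so it does not disappear when $D$ is a ball.

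\end{document}
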